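\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\hgt}{\operatorname{ht}}

\title[Phase transitions of R\'enyi entropies]
{R\'enyi entropies of random walks, hyperbolic groups and phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finitely supported admissible random walk on a non-elementary hyperbolic group, we show that the asymptotic R\'enyi entropy is a real analytic function of the order $\alpha\in(0,\infty)$, with at most one exceptional point. For symmetric walks this point is $\alpha=2$, and the phase transition there is of second order. We also find the R\'enyi entropies at time $n$ up to a bounded error; in particular, the Shannon entropy is $hn+\frac12\log n+O(1)$. In contrast, the asymptotic R\'enyi entropy of a free product of two free abelian groups can have a corner at an order in $(1,2)$. This answers a question of Golubeva, Pan and Tamuz. The proofs for hyperbolic groups use a regeneration structure, which gives a zero-free region for the Green function, together with Patterson-Sullivan measures for its powers.
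\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finitely supported probability measure on a group $\G$, and let $\mu^n$ be its $n$-th convolution power. We always assume that $\mu$ is \emph{admissible}, i.e., that its support generates $\G$ as a semigroup. The \emph{R\'enyi entropy} of order $\alpha$ at time $n$ is
\[
H_\alpha(\mu^n):=\frac{1}{1-\alpha}\log\sum_{x\in\G}\mu^n(x)^\alpha
\quad\text{for $\alpha\in(0,\infty)\setminus\{1\}$},
\]
extended by continuity to $\alpha=0,1,\infty$. It is subadditive in $n$. Following Golubeva, Pan and Tamuz \cite{GPT}, we call
\[
h_\alpha:=\lim_{n\to\infty}\frac1n H_\alpha(\mu^n)
\]
the \emph{asymptotic R\'enyi entropy}. Denoting the identity by $o$, we also set
\[
\rho:=\limsup_{n\to\infty}\mu^n(o)^{1/n}\quad\text{and}\quad \tau:=-\log\rho .
\]
Then $h_0$ is the exponential growth rate of the support, $h_1$ is the Avez entropy, and $h_\infty=\tau$ if $\mu$ is symmetric. A point at which $\alpha\mapsto h_\alpha$ is not analytic is called a \emph{phase transition}. Our first result says that on a hyperbolic group there is at most one in $(0,\infty)$.

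\begin{theorem}\label{Thm:analytic}
Let $\mu$ be a finitely supported admissible probability measure on a non-elementary hyperbolic group. There exists $\alpha_c\in(1,\infty]$ such that $\alpha\mapsto h_\alpha$ is real analytic on $(0,\alpha_c)$, and
\[
h_\alpha=\frac{\alpha}{\alpha-1}\,\tau\quad\text{for $\alpha_c\le\alpha<\infty$}.
\]
If $\alpha_c$ is finite, then it is a phase transition.
\end{theorem}

Every value in $[2,\infty]$ occurs as $\alpha_c$ for some walk on a free group (Section \ref{Sec:free}). For symmetric walks, neither the location nor the order of the transition depends on the group or on the measure.

\begin{theorem}\label{Thm:transition}
In Theorem \ref{Thm:analytic}, suppose that $\mu$ is symmetric. Then $\alpha_c=2$, the function $\alpha\mapsto h_\alpha$ is continuously differentiable on $(0,\infty)$, and there exists $\kappa>0$ such that
\[
h_\alpha=\frac{\alpha}{\alpha-1}\Big(\tau-(\kappa+o(1))(2-\alpha)^2\Big)\quad\text{as $\alpha\nearrow2$}.
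\]
In particular, it is not twice differentiable at $2$.
\end{theorem}

The transition also appears in the second term of the asymptotics in $n$.

\begin{theorem}\label{Thm:log}
In the setting of Theorem \ref{Thm:analytic}, for every $\alpha\in(0,\alpha_c)$, including $\alpha=1$,
\[
H_\alpha(\mu^n)=nh_\alpha+\frac12\log n+O(1).
\]
If $\mu$ is symmetric, then $H_\alpha(\mu^n)=nh_\alpha+b_\alpha\log n+O(1)$ for every $\alpha\in(0,\infty]$, where
\[
b_\alpha=
\begin{cases}
1/2 &\text{if $0<\alpha<2$},\\
3/2 &\text{if $\alpha=2$ or $\alpha=\infty$},\\
3\alpha/(2\alpha-2) &\text{if $2<\alpha<\infty$}.
\end{cases}
\]
\end{theorem}

It was asked in \cite[Section 1]{GPT} whether $\alpha\mapsto h_\alpha$ is always differentiable on $(1,\infty)$. By Theorem \ref{Thm:transition} this holds for symmetric walks on non-elementary hyperbolic groups. In general the answer is no, already for simple random walks on relatively hyperbolic groups.

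\begin{theorem}\label{Thm:corner}
For every $\alpha_0>1$ there exists $D$ such that, for the simple random walk on $\Z^D\ast\Z^D$ with the standard generators, $\alpha\mapsto h_\alpha$ is not differentiable at some point of $(1,\alpha_0)$.
\end{theorem}

We do not decide whether $h_\alpha$ is differentiable at $\alpha_c$ for non-symmetric walks on hyperbolic groups.

\subsection{Historical background}

Golubeva, Pan and Tamuz \cite{GPT} proved that $h_\alpha$ is non-increasing, that it is continuous away from $\alpha=1$, and that $h_\alpha=\alpha\tau/(\alpha-1)$ for symmetric $\mu$ and $\alpha\ge2$. For the simple random walk on a free group they computed $h_\alpha$ explicitly, and found it to be analytic except for a second order transition at $2$. For hyperbolic groups they suggested the conjecture that $h_\alpha$ is continuous at $1$. This continuity follows from a theorem of Anderson-Sackaney, de Laat, Samei and Wiersma \cite[Theorem 6.2]{ALSW}, which recovers the Avez entropy from $\ell^p$-spectral radii on groups with rapid decay. Rapid decay does not suffice for differentiability, since the groups in Theorem \ref{Thm:corner} have this property.

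Regularity in $\alpha$ also matters for branching random walks. Fellin, Kl\"otzer and Sava-Huss \cite[Theorem 1.1(2)]{FKS} have computed their asymptotic R\'enyi entropies of orders below $1$. In the intermediate regime, their result assumes that $s\mapsto sh_{1-s}$ is differentiable on a subinterval of $(0,1)$. Theorem \ref{Thm:analytic} verifies this assumption for all the walks it covers.

The three regimes of Theorem \ref{Thm:log} are known for $L^p$-norms of heat kernels when spherical analysis is available: on symmetric spaces \cite{CGM}, homogeneous trees \cite{CMS} and affine buildings \cite{PT}. On free groups, Lalley \cite{Lalley} obtained saddle point approximations of transition probabilities.

On general hyperbolic groups, the study of the Green function starts from the inequalities of Ancona \cite{Ancona}. Gou\"ezel and Lalley \cite{GL} and Gou\"ezel \cite{Gou14} extended them to the spectral radius for symmetric walks and deduced the local limit theorem. We rely on \cite{Gou14} for our results at and above $\alpha=2$. Our proofs concern a function $\theta(\alpha,t)$ of two variables, defined below, several slices of which have been studied. The slice $t=0$ describes the multifractal spectrum of harmonic measure \cite{Tanaka} and is analytic by Cantrell and Tanaka \cite{CT2}. The slice $\alpha=2$ is central in \cite{GL,Gou14}, and the slice $\alpha=1$ is the subject of Sidoravicius, Wang and Xiang \cite{SWX}. Gou\"ezel \cite{Gou17} proved that the Martin kernel depends analytically on the measure near a probability measure, which corresponds to $t$ near $0$. We need analyticity for all $t<\tau$, and we obtain it by a different method.

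\subsection{Outline of proofs}

Consider
\[
G_t(x):=\sum_{n\ge0}e^{tn}\mu^n(x)\quad\text{and}\quad
\theta(\alpha,t):=\limsup_{k\to\infty}\frac1k\log\sum_{|x|=k}G_t(x)^\alpha,
\]
where $|x|$ is a word length. For fixed $t$, the function $\theta(\cdot,t)$ is the Manhattan curve, in the sense of \cite{CT}, of the possibly asymmetric Green distance $-\log G_t$ against the word metric. We have $h_\alpha=\alpha T(\alpha)/(\alpha-1)$, where $T(\alpha)$ is the threshold in $t$ for $G_t\in\ell^\alpha$. Either $T(\alpha)=\tau$ or $\theta(\alpha,T(\alpha))=0$. Theorem \ref{Thm:analytic} thus reduces to the joint analyticity of $\theta$.

The main step is to show that the functions $z\mapsto G_z(x)$ have no zeros in a complex neighborhood of $(-\infty,\tau)$ that is independent of $x$. We cut a random trajectory from $o$ to $x$ at some of its visits to a geodesic. After a random thinning, in the manner of Nummelin splitting \cite{Nummelin}, the cut points form a Bernoulli process. The resulting renewal equation is stable under complex perturbation. We then express $\theta$ as the pressure of an analytic family of potentials on a single component of Cannon's automaton.

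Theorem \ref{Thm:transition} comes from solving $\theta=0$ near $(2,\tau)$, where $\theta$ is linear in $\alpha$ to first order and has a square root singularity in $t$. For Theorem \ref{Thm:log} below $\alpha_c$, the cut points give a local limit theorem for the length of the trajectory, which we sum over $x$ by means of a Patterson-Sullivan measure. For $\alpha>2$ we turn a time-averaged bound into a pointwise one using the spectral theorem. Theorem \ref{Thm:corner} is a computation in a free product, for which $\theta$ has no square root singularity to smooth out the transition.

\subsection{Organization of the paper}

Section \ref{Sec:pre} collects facts on Green functions, boundary measures and codings. Theorems \ref{Thm:analytic}, \ref{Thm:transition} and \ref{Thm:log} are proved in Sections \ref{Sec:analytic}, \ref{Sec:transition} and \ref{Sec:log} respectively. Section \ref{Sec:examples} contains examples, including the proof of Theorem \ref{Thm:corner}. Appendix \ref{Sec:Ancona} supplies the locally uniform form of Ancona's inequality that we use.

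\medskip
\noindent\textbf{Notation}: The letters $c,C$ stand for positive constants which may differ at each occurrence. They may depend on $\G$, $\mu$, $\alpha$ and a compact interval containing $t$, but never on group elements or on time. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$.

\section{Preliminaries}\label{Sec:pre}

\subsection{Green functions and R\'enyi entropies}

In this subsection $\G$ is any non-amenable group. Let
\[
G_z(x,y):=\sum_{n\ge0}e^{zn}\mu^n(x^{-1}y)\quad\text{and}\quad G_z(x):=G_z(o,x).
\]
We have $\tau>0$, and the series converges for $\operatorname{Re}z\le\tau$ and diverges for real $z>\tau$ \cite[Sections 7 and 12]{Woess}. For real $t\le\tau$, the ratio $F_t(x,y):=G_t(x,y)/G_t(o)$ is the total weight of the trajectories from $x$ that end at their first visit to $y$. Concatenating trajectories gives
\begin{equation}\label{Eq:super}
F_t(x,w)F_t(w,y)\le F_t(x,y)
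\end{equation}
and
\begin{equation}\label{Eq:conv}
\sum_{w\in\G}G_t(x,w)G_t(w,y)=\sum_{n\ge0}(n+1)e^{tn}\mu^n(x^{-1}y).
\end{equation}
For $\alpha>0$, define
\[
T(\alpha):=\sup\Big\{t\in\R\ :\ \sum_{x\in\G}G_t(x)^\alpha<\infty\Big\}.
\]

\begin{lemma}\label{Lem:T}
For all $\alpha>0$ we have $\alpha T(\alpha)=(\alpha-1)h_\alpha$. The function $\alpha T(\alpha)$ is concave. The function $T$ is continuous and non-decreasing, with $T\le\tau$ and $T(1)=0$.
\end{lemma}

\begin{proof}
Let $Z_n:=\sum_x\mu^n(x)^\alpha$, so that $n^{-1}\log Z_n\to(1-\alpha)h_\alpha$. For $\e>0$ we have $G_t(x)\le C_\e\sup_n e^{(t+\e)n}\mu^n(x)$. Hence
\[
\sup_n e^{\alpha tn}Z_n\le\sum_xG_t(x)^\alpha\le C_\e^\alpha\sum_ne^{\alpha(t+\e)n}Z_n,
\]
which proves the formula. Since $\log Z_n$ is convex in $\alpha$, the function $\alpha T(\alpha)$ is concave, and so continuous. Monotonicity follows from $\ell^\alpha\subset\ell^\beta$ for $\alpha\le\beta$. The last two assertions are clear.
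\end{proof}

\subsection{Hyperbolic groups and Ancona's inequality}

From here until Section \ref{Sec:examples}, the group $\G$ is non-elementary hyperbolic; see \cite[Chapter III.H]{BH} for background. Choose a finite symmetric generating set $S$ such that every step of the walk has length at most $1$ in the word metric $d$. Write $|x|:=d(o,x)$ and
\[
(x|y)_w:=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big).
\]
Fix $\delta\ge1$ such that geodesic triangles are $\delta$-slim and $(x|y)_w\ge\min\{(x|u)_w,(u|y)_w\}-\delta$ for all $x,y,u,w$.

For $t$ in a compact subset of $(-\infty,\tau]$, admissibility gives the Harnack inequality
\begin{equation}\label{Eq:Harnack}
G_t(x,y)\le C^{d(x,x')+d(y,y')}G_t(x',y').
\end{equation}
A trajectory from $x$ to $y$ has at least $d(x,y)$ steps. So \eqref{Eq:super}, applied at $\tau$, yields
\begin{equation}\label{Eq:roundtrip}
G_t(x,y)G_t(y,x)\le G_\tau(o)^2e^{-2(\tau-t)d(x,y)}.
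\end{equation}

\begin{lemma}[Ancona's inequality]\label{Lem:Ancona}
For every compact interval $J\subset(-\infty,\tau)$ and every $K\ge0$, we have
\[
G_t(x,y)\asymp G_t(x,w)G_t(w,y),
\]
uniformly in $t\in J$ and in $x,y,w$ such that $w$ is within distance $K$ of a geodesic from $x$ to $y$.
\end{lemma}

For fixed $t$ this is due to Ancona \cite{Ancona}. We check the uniformity in Appendix \ref{Sec:Ancona}.

Given arbitrary $x,y,w$, let $\bar w$ be a \emph{center} of the triangle they span, i.e., a point of $[x,y]$ at bounded distance from the other two sides. Then $d(w,\bar w)=(x|y)_w+O(1)$. Applying Lemma \ref{Lem:Ancona} at $\bar w$ to each of the three sides, we get
\begin{equation}\label{Eq:tripod}
\frac{G_t(x,w)G_t(w,y)}{G_t(x,y)}\asymp G_t(\bar w,w)G_t(w,\bar w)\quad\text{for $t\in J$}.
\end{equation}

\subsection{Patterson-Sullivan measures and Manhattan curves}

For $R\ge0$, the shadow of $x\in\G$ in the Gromov boundary is $O(x,R):=\{\xi\in\partial\G:(\xi|x)_o\ge|x|-R\}$. We use two results of Cantrell and Tanaka.

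\begin{theorem}[{\cite[Proposition 2.7 and Theorem 1.1]{CT}}]\label{Thm:CT}
Let $\psi:\G\times\G\to\R$ be left-invariant, and let $\theta_\psi$ be the abscissa of convergence in $s$ of $\sum_xe^{-\psi(o,x)-s|x|}$.
\begin{enumerate}
\item[(1)] Suppose that for every $K$ we have $\psi(x,y)=\psi(x,w)+\psi(w,y)+O_K(1)$ whenever $w$ is within distance $K$ of a geodesic from $x$ to $y$. Then there is a probability measure $\nu$ on $\partial\G$ such that, for $R$ large enough,
\[
\nu(O(x,R))\asymp e^{-\psi(o,x)-\theta_\psi|x|}\quad\text{for all $x\in\G$}.
\]
\item[(2)] If $\psi$ is a hyperbolic metric quasi-isometric to $d$, then $\alpha\mapsto\theta_{\alpha\psi}$ is continuously differentiable.
\end{enumerate}
\end{theorem}

Part (1) is stated in \cite{CT} for tempered potentials. These are also required to have the property that $\psi(x,y)-\psi(o,y)$ has uniformly bounded oscillation as $y$ tends to a boundary point. This follows from our hypothesis, because the geodesics from $x$ and from $o$ to all such $y$ eventually pass near one common point.

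\subsection{Automatic structures}

By Cannon \cite{Cannon}, there is a finite directed graph with edges labeled by $S$, and with an initial vertex from which all vertices are accessible, with the following properties. Every path spells a geodesic word, and evaluating words is a bijection from the paths starting at the initial vertex onto $\G$. Let $\bar\omega\in\G$ be the element spelled by a finite path $\omega$.

Fix a strongly connected component $\Cc$ whose adjacency matrix has the largest spectral radius. There is a finite set $B\subset\G$ such that
\begin{equation}\label{Eq:component}
\G=B\,\{\bar\omega\ :\ \omega\text{ is a finite path in }\Cc\}\,B .
\end{equation}
This is shown in \cite[Section 4.5]{CT}, following \cite[Lemma 4.6]{GMM} and \cite{AL}. As in \cite{CP}, it lets us compute growth rates inside $\Cc$.

\begin{lemma}\label{Lem:component}
For all $\alpha>0$ and $t\le\tau$,
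\[
\theta(\alpha,t)=\limsup_{k\to\infty}\frac1k\log\sum_{\omega}G_t(\bar\omega)^\alpha,
\]
where $\omega$ runs over the paths of length $k$ in $\Cc$. Moreover, $\theta(\alpha,t)\to\theta(\alpha,\tau)$ as $t\nearrow\tau$.
\end{lemma}

\begin{proof}
A path $\omega$ has length $|\bar\omega|$, and it is determined by $\bar\omega$ and its first vertex. So the formula follows from \eqref{Eq:component} and \eqref{Eq:Harnack}.

Fix a vertex of $\Cc$, and let $A_k(t)$ be the sum of $F_t(o,\bar\omega)^\alpha$ over the loops of length $k$ at this vertex. Every path in $\Cc$ becomes such a loop after adding boundedly many edges at its ends. Thus $\theta(\alpha,t)$ is also the upper growth rate of $A_k(t)$. By \eqref{Eq:super} this sequence is supermultiplicative, whence $\theta(\alpha,t)=\sup_{k\ge1}k^{-1}\log A_k(t)$. It follows that $\theta(\alpha,\cdot)$ is lower semicontinuous. As it is non-decreasing, it is left continuous.
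\end{proof}

\section{Analyticity for general random walks}\label{Sec:analytic}

\subsection{Regeneration along a geodesic}\label{Sec:regeneration}

Fix a compact interval $J\subset(-\infty,\tau)$. Let $t\in J$ and $x\in\G$; the constants below depend on neither. For $u\in\G$, let $\Pb_u$ be the probability measure on finite trajectories $(Y_0,\dots,Y_N)$ from $u$ to $x$ with weights
\[
G_t(u,x)^{-1}e^{tN}\prod_{n=1}^N\mu(Y_{n-1}^{-1}Y_n).
\]
This is a Markov chain which moves from $v$ to $v'$ with probability $e^t\mu(v^{-1}v')G_t(v',x)/G_t(v,x)$, and which is killed with probability $1/G_t(o)$ at each visit to $x$. We have
\[
\Eb_u e^{sN}=G_{t+s}(u,x)/G_t(u,x).
\]
The chain visits $w$ with probability $F_t(u,w)G_t(w,x)/G_t(u,x)$. So \eqref{Eq:tripod}, \eqref{Eq:Harnack} and \eqref{Eq:roundtrip} show that
\begin{equation}\label{Eq:visit}
c\,e^{-C(u|x)_w}\le\Pb_u(\text{$Y$ visits $w$})\le Ce^{-c(u|x)_w}.
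\end{equation}

Take a geodesic $\gamma$ from $o$ to $x$ and a large integer $L$. Let $m:=\lfloor|x|/L\rfloor$, assume that $m\ge3$, and put $w_j:=\gamma(jL)$. The height $\hgt(u):=(u|x)_o$ is a $1$-Lipschitz function with $\hgt(w_j)=jL$. We have
\[
(u|x)_{w_j}=\hgt(u)-(u|w_j)_o\quad\text{and}\quad
\min\{\hgt(u),jL\}-\delta\le(u|w_j)_o\le jL.
\]
Therefore
\begin{equation}\label{Eq:height}
\hgt(u)-jL\le(u|x)_{w_j}\le\hgt(u)-jL+\delta\quad\text{if $\hgt(u)\ge jL$}.
\end{equation}

For $1\le j\le m$, let $\sigma_j\le N$ be the first time at which the height is at least $jL$. For $1\le j<m$, let $N_j\in[\sigma_j,\infty]$ be the hitting time of $w_j$. If $jL\le\hgt(u)<jL+1$, then \eqref{Eq:visit}, \eqref{Eq:height} and the Markov property at $\sigma_{j+1}$ give
\[
q_j(u):=\Pb_u(N_j<\sigma_{j+1})\ge c\,e^{-C(\delta+1)}-Ce^{-cL}.
\]
We fix $q\in(0,1)$ and $L\ge2$ so that the right hand side is at least $q$. Any larger $L$ would do as well.

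Let $U_1,\dots,U_{m-1}$ be independent uniform variables in $[0,1]$, independent of the chain. For a chain starting below height $jL$, we call the index $j<m$ \emph{marked} if
\[
N_j<\sigma_{j+1}\quad\text{and}\quad U_j\le q/q_j(Y_{\sigma_j}).
\]
By convention $m$ is always marked, and $N_m:=N$.

\begin{lemma}\label{Lem:marks}
Let $0\le j<m$ and $\hgt(u)<(j+1)L$. Under $\Pb_u$, the indices $j+1,\dots,m-1$ are marked independently, each with probability $q$. Let $M$ be the least marked index greater than $j$. Conditionally on $M=l<m$ and on the trajectory up to $N_l$, the remaining trajectory and the marks beyond $l$ have the same law as under $\Pb_{w_l}$.
\end{lemma}

\begin{proof}
The marks before $l$ are determined by the trajectory up to $\sigma_l$ and by $U_1,\dots,U_{l-1}$. Given these data, $l$ is marked with probability $q_l(Y_{\sigma_l})\cdot q/q_l(Y_{\sigma_l})=q$. This proves the first claim.

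The event $\{M=l\}$ depends only on the trajectory up to $N_l$ and on $U_1,\dots,U_l$. On this event the height $(l+1)L$ has not been reached by time $N_l$. The later marks are therefore those of the trajectory restarted at $N_l$, and the strong Markov property gives the second claim.
\end{proof}

For $0\le j<l\le m$, define
\[
f_j(s):=\Eb_{w_j}e^{sN},\quad f_m(s):=1,\quad K_{j,l}(s):=\Eb_{w_j}\big[e^{sN_l};\,M=l\big].
\]
Lemma \ref{Lem:marks} gives the renewal equation
\begin{equation}\label{Eq:renewal}
f_j(s)=\sum_{l=j+1}^mK_{j,l}(s)f_l(s)\quad\text{for $\operatorname{Re}s<\tau-t$},
\end{equation}
together with
\begin{equation}\label{Eq:geometric}
K_{j,l}(0)=q(1-q)^{l-j-1}\ \text{ for $l<m$},\qquad K_{j,m}(0)=(1-q)^{m-j-1}.
\end{equation}

\subsection{The Green function at complex parameters}

For real parameters, \eqref{Eq:second} below is a form of the strong Ancona inequality of \cite{INO,GL}. The point is that it persists at complex parameters.

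\begin{proposition}\label{Prop:complex}
Every compact interval $J\subset(-\infty,\tau)$ has a convex complex neighborhood $\Omega$ on which none of the functions $z\mapsto G_z(x)$ vanishes. Let $g_z(x)$ be the holomorphic logarithm of $G_z(x)$ that is real for real $z$. Then for all $z\in\Omega$, $x\in\G$ and $a,b\in S$,
\begin{gather}
|g_z(x)|\le C(|x|+1),\label{Eq:linear}\\
|g_z(axb)-g_z(ax)-g_z(xb)+g_z(x)|\le Ce^{-c|x|}.\label{Eq:second}
\end{gather}
\end{proposition}

\begin{proof}
The finitely many $x$ with $|x|<3L$ are handled by continuity, so we assume that $m\ge3$.

First we show that there are no zeros. Fix $s_0>0$ with $\max J+s_0<\tau$. For $l<m$ we have
\[
K_{j,l}(s_0)\le F_{t+s_0}(w_j,w_l)\frac{G_t(w_l,x)}{G_t(w_j,x)},\quad\text{while}\quad
K_{j,m}(s_0)\le\frac{G_{t+s_0}(w_j,x)}{G_t(w_j,x)}.
\]
In both cases \eqref{Eq:Harnack} gives $K_{j,l}(s_0)\le A^{l-j}$ for a constant $A$. Choose $\lambda\in(0,1)$ so small that $\vartheta:=(1-q)^{1-\lambda}A^\lambda<1$. For $|s|\le\lambda s_0$, the H\"older inequality yields
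\[
|K_{j,l}(s)|\le K_{j,l}(0)^{1-\lambda}K_{j,l}(s_0)^\lambda\le C\vartheta^{l-j}.
\]
By the Schwarz lemma, $E_{j,l}(s):=K_{j,l}(s)-K_{j,l}(0)$ satisfies $|E_{j,l}(s)|\le C|s|\vartheta^{l-j}$ on this disc.

For $j\le m-2$, subtract from \eqref{Eq:renewal} the same equation for $j+1$ multiplied by $1-q$. By \eqref{Eq:geometric}, the result is
\[
f_j=f_{j+1}+\sum_{l>j}E_{j,l}f_l-(1-q)\sum_{l>j+1}E_{j+1,l}f_l .
\]
Also $f_{m-1}=f_m+E_{m-1,m}f_m$. Hence
\begin{equation}\label{Eq:increment}
|f_j-f_{j+1}|\le C|s|\sum_{l>j}\vartheta^{l-j}|f_l|\quad\text{for $0\le j<m$}.
\end{equation}
Fix $\e_0\in(0,1/2)$ with $\vartheta<1-\e_0$. We claim that if $|s|\le\e$, for a small $\e$ independent of $t$ and $x$, then
\[
|f_j-f_{j+1}|\le\e_0|f_{j+1}|\quad\text{for $0\le j<m$}.
\]
Suppose that this holds for all indices greater than $j$. Then $|f_l|\le(1-\e_0)^{-(l-j-1)}|f_{j+1}|$ for $l>j$. The right hand side of \eqref{Eq:increment} is thus at most $C'|s||f_{j+1}|$, where $C'$ does not depend on $j$. The claim follows by descending induction once $C'\e\le\e_0$.

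Consequently $f_0(s)=G_{t+s}(x)/G_t(x)$ is a product of $m$ holomorphic factors $f_j/f_{j+1}$, each within $1/2$ of $1$. It does not vanish, and $|\log f_0(s)|\le m$. This proves the first assertion and \eqref{Eq:linear} on the $\e$-neighborhood of $J$.

Next we prove \eqref{Eq:second} for $z=t\in J$. Let $r(u):=G_t(u,xb)/G_t(u,x)$, so that $r\asymp1$ by \eqref{Eq:Harnack}. This function is harmonic for the chain away from $x$ and $xb$, and neither point is visited before time $\sigma_{m-1}$. Start the chain from $u\in\{o,a^{-1}\}$. Stop it at $N_M$ if $M\le m-2$, and at $\sigma_{m-1}$ otherwise. Optional stopping and Lemma \ref{Lem:marks} give
\[
r(u)=\sum_{l=1}^{m-2}q(1-q)^{l-1}r(w_l)+O\big((1-q)^m\big).
\]
The sum is the same for both starting points. Therefore $|\log r(a^{-1})-\log r(o)|\le Ce^{-c|x|}$, which is \eqref{Eq:second} at $t$.

Finally, apply what we have proved to a slightly larger interval. For $t\in J$, the expression inside the modulus in \eqref{Eq:second} is then holomorphic on a disc $|z-t|\le\e$. It is $O(|x|+1)$ on the disc and $O(e^{-c|x|})$ on its real diameter. In each half-disc, the harmonic measure of the diameter is bounded below at points with $|z-t|\le\e/2$. The two-constants theorem gives \eqref{Eq:second} at these points, with a smaller $c$. We take $\Omega$ to be the $\e/2$-neighborhood of $J$.
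\end{proof}

\begin{corollary}\label{Cor:additive}
For $z\in\Omega$, we have $|g_z(xb)-g_z(x)|\le C$ for all $x\in\G$ and $b\in S$. Moreover,
\[
|g_z(xy)-g_z(x)-g_z(y)|\le C\quad\text{whenever $|xy|=|x|+|y|$}.
\]
\end{corollary}

\begin{proof}
Write $x=a_1\cdots a_k$ and $y=b_1\cdots b_{k'}$ as geodesic words. The quantity $g_z(xy)-g_z(x)-g_z(y)+g_z(o)$ is the sum over $j,l$ of the second differences in \eqref{Eq:second} with outer letters $a_j,b_l$ and middle element $a_{j+1}\cdots a_kb_1\cdots b_{l-1}$. If $k'=1$ or $|xy|=k+k'$, this element has length $k-j+l-1$. In both cases the sum is bounded.
\end{proof}

\subsection{Proof of the analyticity}

\begin{theorem}\label{Thm:theta}
The function $\theta$ is real analytic on $(0,\infty)\times(-\infty,\tau)$, and $\partial_t\theta(\alpha,t)\ge\alpha$.
\end{theorem}

\begin{proof}
The one-sided infinite paths in $\Cc$ form a transitive subshift of finite type. Let $J$ and $\Omega$ be as in Proposition \ref{Prop:complex}. For $z\in\Omega$ and a path $\omega$ with labels $a_1,a_2,\dots$, define
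\[
\varphi_z(\omega):=\lim_{k\to\infty}\big(g_z(a_1\cdots a_k)-g_z(a_2\cdots a_k)\big).
\]
The difference between the terms of indices $k$ and $k-1$ depends only on the first $k$ edges. It is holomorphic in $z$, and it is $O(e^{-ck})$ by \eqref{Eq:second}. Thus the limit exists in a space of H\"older functions with a small exponent, uniformly on $\Omega$, and $z\mapsto\varphi_z$ is holomorphic with values in this space.

By Corollary \ref{Cor:additive}, the $k$-th Birkhoff sum of $\varphi_t$ at $\omega$ equals
\[
\lim_{l\to\infty}\big(g_t(a_1\cdots a_l)-g_t(a_{k+1}\cdots a_l)\big)=g_t(a_1\cdots a_k)+O(1).
\]
Lemma \ref{Lem:component} now identifies $\theta(\alpha,t)$ with the topological pressure of $\alpha\varphi_t$. On a transitive subshift of finite type, the pressure is a real analytic function of the H\"older potential (see \cite[Chapter 4]{PP}; in the periodic case one passes to a power of the shift). Hence $\theta$ is analytic. The bound on $\partial_t\theta$ holds because $G_{t+s}(x)\ge e^{s|x|}G_t(x)$ for $s\ge0$.
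\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:analytic}]
Let $\alpha_c:=\inf\{\alpha>0:T(\alpha)=\tau\}$, where $\inf\emptyset=\infty$. By Lemma \ref{Lem:T} we have $\alpha_c>1$, and the formula for $\alpha\ge\alpha_c$ holds.

Let $\alpha<\alpha_c$. By the definition of $T$, we have $\theta(\alpha,t)\le0$ for $t<T(\alpha)$, and $\theta(\alpha,t)\ge0$ for $T(\alpha)<t<\tau$. Hence
\begin{equation}\label{Eq:zero}
\theta(\alpha,T(\alpha))=0\quad\text{for $0<\alpha<\alpha_c$}.
\end{equation}
By Theorem \ref{Thm:theta} and the implicit function theorem, $T$ is analytic on $(0,\alpha_c)$. Since $T(1)=0$, the function $\alpha T(\alpha)/(\alpha-1)$ extends analytically across $1$. It agrees with $h_\alpha$ for $\alpha\ne1$, and therefore also at $1$, because $h_\alpha$ is monotone.

If $\alpha_c<\infty$, then $T=\tau$ to the right of $\alpha_c$ and $T<\tau$ to the left. So neither $T$ nor $h_\alpha$ is analytic at $\alpha_c$.
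\end{proof}

\section{The phase transition for symmetric random walks}\label{Sec:transition}

In this section $\mu$ is symmetric.

\subsection{The Green function at the spectral radius}

Let $\eta(t):=\sum_xG_t(x)^2$, which is finite for $t<\tau$ by \eqref{Eq:conv}.

\begin{theorem}[Gou\"ezel \cite{Gou14}]\label{Thm:Gouezel}
For a symmetric finitely supported admissible measure on a non-elementary hyperbolic group, the following hold.
\begin{enumerate}
\item[(1)] Lemma \ref{Lem:Ancona}, and hence \eqref{Eq:tripod}, is valid with $J=[0,\tau]$.
\item[(2)] The sums $\sum_{|x|=k}G_\tau(x)^2$ are bounded in $k$.
\item[(3)] We have $\mu^{2n}(o)\asymp\rho^{2n}n^{-3/2}$ for $n\ge1$.
\item[(4)] There are $c_1,c_2>0$ such that $\eta(t)\sim c_1(\tau-t)^{-1/2}$ and $\theta(2,t)\sim-c_2(\tau-t)^{1/2}$ as $t\nearrow\tau$.
\end{enumerate}
\end{theorem}

In the numbering of the arXiv version of \cite{Gou14}, parts (1), (2) and (3) are Theorem 2.3, Lemma 2.5 and Theorem 1.1. The first half of (4) is Theorem 3.1. The second half follows from the first, since formula (3.5) and Theorem 3.14 there show that $|\theta(2,t)|\eta(t)$ has a positive finite limit. In that paper, $\theta(2,\log r)$ is the pressure $\operatorname{Pr}(\varphi_r)$.

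By symmetry, $\mu^n(x)\le\mu^{2\lfloor n/2\rfloor}(o)$. So (3) shows that $G_\tau(x)\le C\sum_{n\ge|x|}(n+1)^{-3/2}$, which tends to $0$ as $|x|\to\infty$. Cutting a geodesic into long pieces of fixed length and applying (1), we obtain
\begin{equation}\label{Eq:decay}
G_\tau(x)\le Ce^{-c|x|}.
\end{equation}

\begin{lemma}\label{Lem:slope}
The function $\theta(\cdot,\tau)$ is convex and differentiable, $\theta(2,\tau)=0$, and $\chi:=-\partial_\alpha\theta(2,\tau)$ is positive.
\end{lemma}

\begin{proof}
Set $\psi(x,y):=1-\log F_\tau(x,y)$ for $x\ne y$, and $\psi(x,x):=0$. By symmetry and \eqref{Eq:super}, this is a left-invariant metric. It is quasi-isometric to $d$ by \eqref{Eq:Harnack} and \eqref{Eq:decay}. By Theorem \ref{Thm:Gouezel}(1), it is additive along word geodesics up to a constant, and its Gromov product of $x$ and $y$ at $w$ is $\psi(w,\bar w)+O(1)$. Approximating four points of $(\G,d)$ by a tree, we see that $\psi$ is hyperbolic (compare \cite{BHM}).

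Theorem \ref{Thm:CT}(2) now shows that $\theta(\cdot,\tau)$ is differentiable. It is convex by the H\"older inequality, and \eqref{Eq:decay} bounds its derivative above by $-c$. Finally, $\theta(2,\tau)=0$ by Lemma \ref{Lem:component} and Theorem \ref{Thm:Gouezel}(4).
\end{proof}

\subsection{Proof of the second order transition}

\begin{proof}[Proof of Theorem \ref{Thm:transition}]
Since $\eta(t)<\infty$ for $t<\tau$, we have $T(2)=\tau$. For $\alpha<2$, Lemma \ref{Lem:slope} gives $\theta(\alpha,\tau)>0$. By Lemma \ref{Lem:component}, $\theta(\alpha,t)>0$ for some $t<\tau$, so that $T(\alpha)<\tau$. Thus $\alpha_c=2$.

Each $\theta(\cdot,t)$ is convex. So for $0<\e<1$ and $2-\e<\alpha<2$,
\[
\frac{\theta(2,t)-\theta(2+\e,t)}{\e}\le\frac{\theta(\alpha,t)-\theta(2,t)}{2-\alpha}\le\frac{\theta(2-\e,t)-\theta(2,t)}{\e}.
\]
Let $t\nearrow\tau$ and then $\e\to0$. By Lemmas \ref{Lem:component} and \ref{Lem:slope}, both outer terms tend to $\chi$. Hence the middle term tends to $\chi$ as $\alpha\nearrow2$ and $t\nearrow\tau$ jointly. We take $t=T(\alpha)$. Then \eqref{Eq:zero} and Theorem \ref{Thm:Gouezel}(4) give
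\[
c_2\sqrt{\tau-T(\alpha)}\sim\chi(2-\alpha)\quad\text{as $\alpha\nearrow2$}.
\]
This is the required expansion, with $\kappa=(\chi/c_2)^2$.

In particular $T'(2)=0$. The concave function $\alpha T(\alpha)$ is therefore differentiable everywhere, and hence continuously differentiable. So is $h_\alpha$, which is analytic near $1$. Since $T$ is constant on $[2,\infty)$ and $\kappa>0$, there is no second derivative at $2$.
\end{proof}

\section{Logarithmic corrections}\label{Sec:log}

Symmetry is not assumed until Section \ref{Sec:above}.

\subsection{A local limit theorem for the length of a trajectory}

Let $p:=\gcd\{n\ge1:\mu^n(o)>0\}$ be the period. There is a homomorphism $\iota:\G\to\Z/p\Z$ which equals $1$ on the support of $\mu$. For $t<\tau$, the law of $N$ for the chain from $o$ to $x$ is
\[
Q^t_x(n):=e^{tn}\mu^n(x)/G_t(x).
\]
It is supported on the integers $n\equiv\iota(x)$ modulo $p$. Its mean is $\ell_t(x):=\partial_tg_t(x)$ and its variance is $v_t(x):=\partial_t^2g_t(x)$.

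\begin{lemma}\label{Lem:LLT}
Fix $t<\tau$ and write $k:=|x|+1$. For all $x$ and $n$,
\[
Q^t_x(n)\le Ck^{-1/2}\exp\big(-c|n-\ell_t(x)|/\sqrt k\big).
\]
For every $A>0$ there exists $c_A>0$ such that $Q^t_x(n)\ge c_Ak^{-1/2}$ whenever $k$ is large enough, $n\equiv\iota(x)$ and $|n-\ell_t(x)|\le A\sqrt k$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{Sec:regeneration}, with $J$ a compact neighborhood of $t$. First we show that, uniformly on $J$,
\begin{equation}\label{Eq:char}
|f_0(\ii\xi)|\le e^{-ck\xi^2}\quad\text{for $|\xi|\le\pi/p$ and $m\ge3$}.
\end{equation}
Choose $n_0$ such that the walk has loops of lengths $n_0$ and $n_0+p$. Choose $L_0$ such that each element of $S$ is a product of at most $L_0$ elements of the support of $\mu$. We may assume that $L>n_0+p+L_0$.

Let $j\le m-2$. Starting from $w_j$, run through one of the two loops. Then follow a fixed trajectory of at most $LL_0$ steps which stays within $L_0$ of $\gamma([jL,(j+1)L])$ and ends at its first visit to $w_{j+1}$. Each of these two beginnings has probability at least $c$ by \eqref{Eq:Harnack}, and each makes $j+1$ marked if $U_{j+1}\le q$. So the law of $N_{j+1}$ restricted to $\{M=j+1\}$ has two atoms at distance $p$ whose masses are bounded below. It follows that
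\[
|K_{j,j+1}(\ii\xi)|\le(1-c\xi^2)K_{j,j+1}(0)\quad\text{for $|\xi|\le\pi/p$}.
\]
For all other pairs of indices we use $|K_{j,l}(\ii\xi)|\le K_{j,l}(0)$. Iterating \eqref{Eq:renewal} expresses $f_0$ as a sum, over the possible sets of marks, of products of the $K_{j,l}$. At $s=0$ each product is the probability of its set. The pairs $\{1,2\},\{3,4\},\dots$ in $\{1,\dots,m-1\}$ are entirely marked independently, each with probability $q^2$. Hence $|f_0(\ii\xi)|\le(1-cq^2\xi^2)^{\lfloor(m-1)/2\rfloor}$, which proves \eqref{Eq:char}.

For $n\equiv\iota(x)$, Fourier inversion reads
\begin{equation}\label{Eq:Fourier}
Q^t_x(n)=\frac{p}{2\pi}\int_{-\pi/p}^{\pi/p}e^{-\ii\xi n}f_0(\ii\xi)\,d\xi .
\end{equation}
By \eqref{Eq:char}, this is at most $Ck^{-1/2}$ uniformly on $J$; for $m<3$ the bound is trivial. By \eqref{Eq:linear} and the Cauchy estimates,
\begin{equation}\label{Eq:Taylor}
g_{t+s}(x)-g_t(x)=s\ell_t(x)+\tfrac12s^2v_t(x)+O(k|s|^3)\quad\text{and}\quad v_t(x)\le Ck,
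\end{equation}
for complex $s$ with $|s|\le\e$, where $\e$ is small. For real such $s$ we get
\[
Q^t_x(n)=Q^{t+s}_x(n)e^{-sn+g_{t+s}(x)-g_t(x)}\le Ck^{-1/2}e^{-s(n-\ell_t(x))+Cks^2}.
\]
The choice $s=\pm\e/\sqrt k$ proves the upper bound.

Comparing \eqref{Eq:char} and \eqref{Eq:Taylor} as $\xi\to0$ shows that $v_t(x)\asymp k$ for $m\ge3$. Substitute $\xi=\xi'/\sqrt k$ in \eqref{Eq:Fourier}. Using \eqref{Eq:Taylor} for bounded $\xi'$ and \eqref{Eq:char} for the tails, we find that
\[
Q^t_x(n)=\frac{p}{\sqrt{2\pi v_t(x)}}\exp\Big(-\frac{(n-\ell_t(x))^2}{2v_t(x)}\Big)+o(k^{-1/2})
\]
as $k\to\infty$, uniformly in $n\equiv\iota(x)$. This proves the lower bound.
\end{proof}

\subsection{Orders below the transition}

\begin{proposition}\label{Prop:sum}
Let $0<\alpha<\alpha_c$ and $t=T(\alpha)$. For every fixed $\beta>0$,
\[
\sum_{x\in\G}G_t(x)^\alpha Q^t_x(n)^\beta\asymp n^{(1-\beta)/2}\quad\text{for $n\ge1$}.
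\]
\end{proposition}

\begin{proof}
Write $\ell=\ell_t$. We have $\ell(x)\ge|x|$, because $N\ge|x|$. By Corollary \ref{Cor:additive} and the Cauchy estimates, $\ell$ is Lipschitz on $(\G,d)$, and
\[
\ell(xy)=\ell(x)+\ell(y)+O(1)\quad\text{whenever $|xy|=|x|+|y|$}.
\]
Along a geodesic ray from $o$, the function $\ell$ thus has bounded increments, and it increases at least at unit speed up to an additive constant.

Let $A_l:=\{x:|\ell(x)-l|\le C_0\}$ for integers $l\ge0$. If $C_0$ is large, then every geodesic ray from $o$ meets $A_l$, and only boundedly many points of $A_l$ lie within a given distance of the ray. So for large $R$, the shadows $O(x,R)$ with $x\in A_l$ cover $\partial\G$, with multiplicity bounded independently of $l$.

By Lemma \ref{Lem:Ancona}, Theorem \ref{Thm:CT}(1) applies to $\psi=-\alpha\log G_t$, and $\theta_\psi=0$ by \eqref{Eq:zero}. It gives a probability measure with $\nu(O(x,R))\asymp G_t(x)^\alpha$. Therefore
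\begin{equation}\label{Eq:shell}
\sum_{x\in A_l}G_t(x)^\alpha\asymp1\quad\text{for all $l\ge0$}.
\end{equation}
On $A_l$ we have $|x|+1\asymp l+1$. By Lemma \ref{Lem:LLT}, the sum in the statement is at most
\[
C\sum_{l\ge0}(l+1)^{-\beta/2}\exp\big(-c|n-l|/\sqrt{l+1}\big)\le Cn^{(1-\beta)/2}.
\]

For the lower bound we may assume that $n$ is large. Each element lies in boundedly many $A_l$. So by \eqref{Eq:shell}, the sum of $G_t(x)^\alpha$ over the union of the $A_l$ with $|l-n|\le\sqrt n$ is at least $c\sqrt n$. Fix $a$ in the support of $\mu$, and replace each such $x$ by the element $xa^j$ with $0\le j<p$ and $\iota(xa^j)\equiv n$. This map is at most $p$-to-one, and it changes $\ell$ and $g_t$ by bounded amounts. Lemma \ref{Lem:LLT} gives $Q^t_y(n)\ge cn^{-1/2}$ for every $y$ in its image, and the lower bound follows.
\end{proof}

\subsection{Orders above the transition}\label{Sec:above}

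\begin{proposition}\label{Prop:above}
If $\mu$ is symmetric and $2<\alpha\le\infty$, then $\|\mu^n\|_\alpha\asymp\rho^nn^{-3/2}$ for $n\ge1$.
\end{proposition}

\begin{proof}
The norm $\|\mu^n\|_\alpha$ is non-increasing in $n$, so it is enough to consider large even times. The lower bound follows from Theorem \ref{Thm:Gouezel}(3). For the upper bound we may assume that $\alpha<\infty$. Put
\[
u_n(x):=\rho^{-2n}\mu^{2n}(x)\quad\text{and}\quad W(x):=(|x|+1)G_\tau(x).
\]

First we bound an average in time. Let $t=\tau-1/n$. In \eqref{Eq:tripod} for the triangle $o,x,w$, the center takes at most $|x|+1$ values. Hence \eqref{Eq:conv} and Theorem \ref{Thm:Gouezel}(1),(4) give
\begin{equation}\label{Eq:average}
\sum_{j=n}^{2n}u_j(x)\le\frac Cn\sum_{w\in\G}G_t(o,w)G_t(w,x)\le\frac Cn\eta(t)W(x)\le Cn^{-1/2}W(x).
\end{equation}

Next we bound finite differences in time. Convolution by $\rho^{-2}\mu^2$ is a positive self-adjoint operator of norm $1$ on $\ell^2(\G)$. So $u_n(x)=\int_0^1\lambda^n\,dm_x(\lambda)$ for its spectral measures $m_x$. These satisfy $|\int f\,dm_x|\le\int|f|\,dm_o$, by the Cauchy-Schwarz inequality and left-invariance. Fix an integer $r\ge1$ with $\alpha r/(r+1)>2$. For every integer $l\ge1$,
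\begin{align*}
\Big|\sum_{j=0}^r(-1)^j\binom rju_{n+jl}(x)\Big|
&\le\int_0^1\lambda^n(1-\lambda^l)^r\,dm_o(\lambda)\\
&\le C(l/n)^ru_{\lfloor n/2\rfloor}(o)\le C(l/n)^rn^{-3/2}.
\end{align*}
Isolate the term $j=0$, and average over $1\le l\le l_0$ for an integer $l_0\le n/r$. By \eqref{Eq:average},
\[
n^{3/2}u_n(x)\le C(l_0/n)^r+C(n/l_0)W(x).
\]

Write $\e:=W(x)^{1/(r+1)}$. We claim that $n^{3/2}u_n(x)\le C\e^r$. If $1/n\le\e\le1/r$, take $l_0=\lfloor n\e\rfloor$ above. If $\e<1/n$, then \eqref{Eq:average} gives $n^{3/2}u_n(x)\le Cn\e^{r+1}\le C\e^r$. If $\e>1/r$, use $u_n(x)\le u_n(o)\le Cn^{-3/2}$. This proves the claim, and so
\[
\sum_x\big(n^{3/2}u_n(x)\big)^\alpha\le C\sum_xW(x)^{\alpha r/(r+1)}.
\]
The last exponent exceeds $2$, so the series converges by Theorem \ref{Thm:Gouezel}(2) and \eqref{Eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:log}]
Let $\alpha<\alpha_c$. Proposition \ref{Prop:sum} with $\beta=\alpha$ says that
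\[
e^{\alpha T(\alpha)n}\sum_x\mu^n(x)^\alpha\asymp n^{(1-\alpha)/2}.
\]
By Lemma \ref{Lem:T}, this is the first assertion when $\alpha\ne1$.

Let $\alpha=1$, so that $T(\alpha)=0$. Let $X_n$ be the random walk starting from $o$, and put $V_n:=Q^0_{X_n}(n)$. Then
\[
H_1(\mu^n)=-\Eb g_0(X_n)-\Eb\log V_n .
\]
Proposition \ref{Prop:sum} with $\beta=2$ and $\beta=1/2$ gives $\Eb V_n\asymp n^{-1/2}$ and $\Eb V_n^{-1/2}\asymp n^{1/4}$. By the Jensen inequality,
\[
-\log\Eb V_n\le-\Eb\log V_n\le2\log\Eb V_n^{-1/2},
\]
and thus $-\Eb\log V_n=\frac12\log n+O(1)$. For $a_n:=-\Eb g_0(X_n)$, the estimates \eqref{Eq:tripod} and \eqref{Eq:Harnack} give
\[
|a_{n+k}-a_n-a_k|\le C+C\,\Eb\,(o|X_{n+k})_{X_n}.
\]
The deviation inequality of Mathieu and Sisto \cite{MS} states that this Gromov product exceeds $l$ with probability at most $Ce^{-cl}$, uniformly in $n$ and $k$. So $a_n$ is additive up to a bounded error, and $a_n=hn+O(1)$ for some $h$. Dividing by $n$ shows that $h=h_1$.

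Now suppose that $\mu$ is symmetric, so that $\alpha_c=2$. Since $H_2(\mu^n)=-\log\mu^{2n}(o)$, the case $\alpha=2$ is Theorem \ref{Thm:Gouezel}(3). For $\alpha>2$ we have $H_\alpha(\mu^n)=-\frac{\alpha}{\alpha-1}\log\|\mu^n\|_\alpha$, where the factor is $1$ if $\alpha=\infty$. Proposition \ref{Prop:above} completes the proof.
\end{proof}

\section{Examples}\label{Sec:examples}

\subsection{Biased walks on a free group}\label{Sec:free}

Let $\G$ be free on $a,b$. For $\lambda\ge1$, let $\phi:\G\to(0,\infty)$ be the homomorphism with $\phi(a)=\lambda$ and $\phi(b)=1$. Let $\mu$ be proportional to $\phi$ on $\{a^{\pm1},b^{\pm1}\}$. Up to a shift in $t$, its Green function is $\phi(x)$ times that of the simple random walk. Hence $F_t(o,x)=\phi(x)f^{|x|}$, where $f$ increases to $3^{-1/2}$ as $t\nearrow\tau$. Decomposing words into powers of $a$ and $b$, we find that $T(\alpha)=\tau$ if and only if
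\[
s_\lambda(\alpha)s_1(\alpha)\le1,\quad\text{where }s_\lambda(\alpha):=\sum_{k\in\Z\setminus\{0\}}\lambda^{\alpha k}3^{-\alpha|k|/2}.
\]
Thus $\alpha_c$ increases continuously from $2$ to $\infty$ as $\lambda$ runs through $[1,\sqrt3)$. For $\lambda\ge\sqrt3$, the function $h_\alpha$ is analytic on all of $(0,\infty)$.

\subsection{Free products of free abelian groups}

Let $\mu$ be uniform on the $4D$ standard generators of $\G=\Z^D\ast\Z^D$. These are the walks for which Cartwright \cite{Cartwright} found exceptional return probabilities when $D\ge5$. The description of their Green function is classical \cite[Section 9]{Woess}, and we include the short derivation.

Let $\pi$ be the step distribution of the simple random walk on $\Z^D$, where $D\ge3$. Let $f_\zeta(x)$ be the generating function, in the variable $\zeta$, of the hitting time of $x$ from $0$. Let $U(\zeta)=\zeta f_\zeta(e_1)$ be that of the first return time, and put
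\[
r(\zeta):=\frac{2\zeta}{1+U(\zeta)}\quad\text{for $0<\zeta\le1$}.
\]

\begin{lemma}\label{Lem:product}
Suppose that $U'(1)<1$. Then $r'$ is bounded below by a positive constant on $(0,1]$, and $e^\tau=r(1)$. If $e^t=r(\zeta)$ and $x=x_1\cdots x_k$ is in normal form, then
\[
F_t(o,x)=f_\zeta(x_1)\cdots f_\zeta(x_k).
\]
\end{lemma}

\begin{proof}
The first claim holds since $r'=2(1+U-\zeta U')/(1+U)^2$.

Let $t\le\tau$. Every trajectory from $o$ to $x$ passes through each $x_1\cdots x_j$, so $F_t(o,x)=\prod_jF_t(o,x_j)$. A first passage trajectory from $o$ to $x_j$ is a first passage trajectory inside one factor, in which each step is preceded by any number of excursions beginning with a generator of the other factor. Hence
\[
F_t(o,x_j)=f_\zeta(x_j),\quad\text{where }\zeta=\frac{e^t/2}{1-(e^t/2)F_t(o,e_1)}.
\]
The series $U$ has radius of convergence $1$, because $U(1)<1$ and the walk on $\Z^D$ has spectral radius $1$. As $F_t(o,e_1)=f_\zeta(e_1)$ is finite, we have $\zeta\le1$. Solving for $e^t$ gives $e^t=r(\zeta)$. In particular $e^\tau\le r(1)$.

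Conversely, $f_1$ is harmonic on $\Z^D\setminus\{0\}$ and $f_1(e_1)=U(1)$. So the positive function $\Phi(x):=\prod_jf_1(x_j)$ satisfies
\[
\sum_a\mu(a)\Phi(xa)\le\tfrac12(1+U(1))\Phi(x)\quad\text{for all $x\in\G$}.
\]
Iterating at $x=o$ gives $\rho\le1/r(1)$, so $e^\tau=r(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:corner}]
For $\alpha>1$, let
\[
\Psi(\alpha,\zeta):=\sum_{x\in\Z^D\setminus\{0\}}f_\zeta(x)^\alpha\quad\text{and}\quad
\Xi_D(\alpha):=\sum_{n\ge1}n\|\pi^n\|_\infty^{1-1/\alpha}.
\]
The coefficient of $\zeta^n$ in $f_\zeta(x)$ is at most $\pi^n(x)$, and $\|\pi^n\|_\alpha\le\|\pi^n\|_\infty^{1-1/\alpha}$. By the Minkowski inequality,
\begin{equation}\label{Eq:Xi}
\Psi(\alpha,1)^{1/\alpha}\le\Xi_D(\alpha)\quad\text{and}\quad
\Psi(\alpha,1)^{1/\alpha}\le\Psi(\alpha,\zeta)^{1/\alpha}+(1-\zeta)\Xi_D(\alpha).
\end{equation}
We also have $U'(1)\le\sum_nn\pi^n(0)\le\Xi_D(\alpha)$.

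First we choose $D$. Put $\alpha_1:=1+5/D$. Since $\|\pi^n\|_\infty\le C_Dn^{-D/2}$, the sum $\Xi_D(\alpha_1)$ is finite for $D>20$. For $n\ge1$ we have $\|\pi^n\|_\infty\le1/(2D)$. Moreover, $\|\pi^n\|_\infty$ does not increase when $D$ is doubled, because addition $\Z^D\times\Z^D\to\Z^D$ maps one simple random walk to the other. By dominated convergence, $\Xi_D(\alpha_0)\to0$ as $D\to\infty$ along powers of $2$. On the other hand, the points $\pm e_j$ and $\pm e_j\pm e_l$, $j\neq l$, give
\[
\Psi(\alpha_1,1)\ge2D(2D)^{-\alpha_1}+2D(D-1)(2D^2)^{-\alpha_1},
\]
and the right hand side tends to $2$ as $D\to\infty$. We may therefore fix $D>20$ such that
\[
\alpha_1<\alpha_0,\qquad U'(1)<1,\qquad\Psi(\alpha_0,1)<1<\Psi(\alpha_1,1).
\]
Since $0<f_1(x)<1$ for $x\ne0$, the function $\Psi(\cdot,1)$ is continuous and strictly decreasing on $[\alpha_1,\infty)$. Let $\alpha_\ast\in(\alpha_1,\alpha_0)$ be the point at which it equals $1$.

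By Lemma \ref{Lem:product},
\[
\sum_{x\in\G}F_t(o,x)^\alpha=1+2\sum_{k\ge1}\Psi(\alpha,\zeta)^k\quad\text{for $e^t=r(\zeta)$}.
\]
Hence $T(\alpha)=\tau$ for $\alpha\ge\alpha_\ast$. For $\alpha_1\le\alpha<\alpha_\ast$, we have $T(\alpha)=\log r(\zeta_\alpha)$, where $\zeta_\alpha<1$ solves $\Psi(\alpha,\zeta_\alpha)=1$. In this range $\Psi(\alpha,1)\ge1+c(\alpha_\ast-\alpha)$, because every term of $\Psi(\cdot,1)$ is decreasing and the term at $e_1$ has derivative at most $-c$. So \eqref{Eq:Xi} gives
\[
(1-\zeta_\alpha)\,\Xi_D(\alpha_1)\ge\Psi(\alpha,1)^{1/\alpha}-1\ge c(\alpha_\ast-\alpha).
\]
As $r'$ is bounded below, it follows that $\tau-T(\alpha)\ge c(\alpha_\ast-\alpha)$. Thus $T$ has a positive left derivative at $\alpha_\ast$, while its right derivative there is zero. By Lemma \ref{Lem:T}, the function $h_\alpha$ is not differentiable at $\alpha_\ast$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{Lem:Ancona}}\label{Sec:Ancona}

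We follow the induction on scales of Gou\"ezel and Lalley \cite[Section 4]{GL}. The lower bound for $G_t(x,y)$ is \eqref{Eq:super}. For the upper bound, by \eqref{Eq:Harnack} we may assume that $w$ lies on a geodesic $\gamma$ from $x$ to $y$, parametrized so that $\gamma(0)=w$. For integers $j,l\ge0$, let $B_j^-$ be the ball of radius $j/10$ about $\gamma(-j)$, and let $B_l^+$ be the ball of radius $l/10$ about $\gamma(l)$. It suffices to bound
\[
A(j,l):=\max\Big\{\frac{G_t(u,v)}{G_t(u,w)G_t(w,v)}\ :\ u\in B_j^-,\ v\in B_l^+\Big\}
\]
independently of $\gamma$, $j$, $l$ and $t\in J$.

Suppose that $j\ge l$ and $j\ge j_0$, where $j_0$ is large. Put $j':=\lfloor j/2\rfloor$. The ball $B_{j'}^-$ is disjoint from $B_j^-$ and $B_l^+$. A trajectory from $u\in B_j^-$ to $v\in B_l^+$ that avoids it can therefore be extended, by at most $j/5$ edges, to a path from $\gamma(-j)$ to $\gamma(l)$ that avoids it. Now every point of a geodesic lies within $\delta\log_2n+1$ of any path of length $n\ge1$ with the same endpoints \cite[Proposition III.H.1.6]{BH}. So the trajectory has at least $e^{cj}$ steps. Since $d(u,v)\le3j$, it follows from \eqref{Eq:Harnack} that the total weight of these trajectories is at most
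\[
\exp\big(-(\tau-t)e^{cj}\big)G_\tau(u,v)\le\exp\big(-(\tau-t)e^{cj}\big)C^jG_t(u,v)\le e^{-j}G_t(u,v).
\]
The last inequality holds for all $t\in J$ if $j_0$ is large enough.

We split every other trajectory at its first visit $u'$ to $B_{j'}^-$. Let $\Lambda(u')$ be the total weight of the initial pieces ending at $u'$. Then
\begin{align*}
(1-e^{-j})G_t(u,v)&\le\sum_{u'}\Lambda(u')G_t(u',v)\\
&\le A(j',l)\sum_{u'}\Lambda(u')G_t(u',w)G_t(w,v)\le A(j',l)G_t(u,w)G_t(w,v).
\end{align*}
Thus $A(j,l)\le(1-e^{-j})^{-1}A(\lfloor j/2\rfloor,l)$. If $l>j$ and $l\ge j_0$, the same argument with the last visit to $B^+_{\lfloor l/2\rfloor}$ gives $A(j,l)\le(1-e^{-l})^{-1}A(j,\lfloor l/2\rfloor)$.

We repeat these steps until both indices are below $j_0$, at which point $A$ is bounded by \eqref{Eq:Harnack}. The accumulated factor is at most $\prod_{k\ge1}(1-e^{-k})^{-2}<\infty$. \qed

\end{document}
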